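\documentclass[11pt,oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eval}{\mathsf{Eval}}
\newcommand{\Approx}{\mathsf{Approx}}
\newcommand{\nf}[1]{{\normalfont#1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
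\newtheorem*{assumption*}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Exact simulation of reflected Brownian motion]{Exact simulation of multidimensional reflected Brownian motion in polynomial expected time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an algorithm that samples exactly a $d$-dimensional reflected Brownian motion of Harrison--Reiman type, either at a fixed time or in steady state. Its expected running time is polynomial in $d$ and in the size of the data, and all moments of the running time are finite. The exact algorithm previously available has infinite expected running time. The main ingredient is an $\eps$-strong simulation ($\eps$SS) algorithm whose cost is a power of $\log(1/\eps)$ instead of a power of $1/\eps$. It rests on a deterministic theorem which bounds the number of times at which the input must be inspected in order to evaluate the oblique Skorokhod map at one time.
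\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and motivation}
Let $Q$ be a $d\times d$ matrix with nonnegative entries, zero diagonal and spectral radius less than one, and put $R=I-Q$. Let $X(t)=\mu t+\sigma B(t)$, where $B$ is a standard Brownian motion in $\R^d$ and $\sigma$ is invertible. Harrison and Reiman~\cite{HR} showed that for every $y\in[0,\infty)^d$ there is a unique pair of continuous processes $(Y,L)$ with
\begin{equation}\label{eq:RBM}
Y(t)=y+X(t)+RL(t)\in[0,\infty)^d,\qquad t\geq0,
\end{equation}
such that each $L_i$ starts from $0$, is nondecreasing and increases only when $Y_i=0$. The process $Y$ is the \emph{reflected Brownian motion} (RBM) with data $(y,\mu,\sigma,R)$. It is the heavy-traffic limit of open queueing networks~\cite{Reiman}. It has a stationary law if and only if all coordinates of $R^{-1}\mu$ are negative, and this law is then unique~\cite{HW}. In general, neither the stationary law nor the law of $Y(t)$ is known in closed form, so their simulation is a basic problem of applied probability.

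An $\eps$-strong simulation ($\eps$SS) algorithm returns a value that is almost surely within $\eps$ of an exact sample, and can refine this value on demand. In dimension one, reflection amounts to subtracting the running infimum, and very fast algorithms exist for extrema. Gonz\'alez C\'azares, Mijatovi\'c and Uribe Bravo~\cite{GMU} gave $\eps$SS algorithms for the convex minorants, and hence the infima, of stable processes. These take of the order of $\log(1/\eps)$ steps, with exponential tails. They point out that earlier $\eps$SS algorithms, among them the one for RBM, come with much weaker guarantees. The speed in~\cite{GMU} is due to the fact that a few faces of the convex minorant nearly determine the infimum. No such description is available under oblique reflection, where the coordinates of $L$ feed back into one another. This leads to question (Q1): \emph{can a multidimensional RBM be simulated $\eps$-strongly at a cost that is polylogarithmic in $1/\eps$?}

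One of the main purposes of $\eps$SS is to produce exact samples. Blanchet and Murthy~\cite{BM} used it to obtain the first exact sampler for a multidimensional RBM. Their algorithm terminates almost surely, but its expected running time is infinite, so it does not give Monte Carlo estimators with the usual square-root rate. Hence question (Q2): \emph{can a multidimensional RBM, and its stationary law, be sampled exactly in finite expected time, and can this time be polynomial in the dimension?}

\subsection{Contributions}
We answer (Q1) and (Q2) in the affirmative for every RBM of the form~\eqref{eq:RBM}. Write $|\cdot|$ for the maximum norm on $\R^d$, $\|\cdot\|$ for the induced matrix norm and $\one=(1,\ldots,1)$. Inequalities between vectors are coordinatewise. We consider two target laws:
\begin{itemize}
\item[(T)] the law of $Y(1)$ (other time horizons reduce to this one by scaling);
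\item[(S)] the stationary law of $Y$, when it exists.
\end{itemize}
The \emph{size} of the problem is an integer $N\geq2$ such that
\begin{equation}\label{eq:size}
\max\{d,\|R^{-1}\|,|\mu|,\|\sigma\|,\|\sigma^{-1}\|\}\leq N
\qquad\text{and, in case (S),}\qquad R^{-1}\mu\leq-N^{-1}\one.
\end{equation}
Throughout, $C$ denotes a positive \emph{absolute} constant whose value may change from one occurrence to the next.

Our main result, Theorem~\ref{thm:exact} below, gives an exact sampler for both (T) and (S) whose running time $\mT$ satisfies
\[
\E\mT\leq N^C\qquad\text{and}\qquad\E\exp\big(\mT^{1/(Cd)}\big)<\infty.
\]
Theorem~\ref{thm:eSS} gives an $\eps$SS algorithm for both laws with cost at most $(N\Xi\log_2(1/\eps))^{Cd}$, where the random variable $\Xi$ has an exponential tail and does not depend on $\eps$. No skew-symmetry condition is imposed, and the process is allowed to hit the edges and the vertex of the orthant.

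Both results come from Theorem~\ref{thm:sparse}, which is deterministic. The value $L_i(t)$ is a maximum attained at the last zero of $Y_i$ before $t$. It depends on the other coordinates of $L$ at that time, which depend on earlier zeros, and so on. The effect of the $n$-th generation of this tree decays geometrically, but the tree grows geometrically. We show that most of its branches merge: the number of \emph{distinct} times in the first $n$ generations is polynomial in $n$, even when the maximisers are known only approximately. This answers (Q1).

The degree of that polynomial grows with $d$, so the bound $\E\mT\leq N^C$ needs a second estimate. The exact sampler asks for accuracy $\eps$ with probability of order $\eps$, up to logarithms, so the critical cost is $1/\eps$. Theorem~\ref{thm:sparse} also gives a bound just below this threshold, with a prefactor that is polynomial in $d$.

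\subsection{Connections with the literature}

\subsubsection{Simulation of reflected Brownian motion}
The notion of $\eps$SS is due to Beskos, Peluchetti and Roberts~\cite{BPR}. Blanchet and Chen~\cite{BC15} constructed $\eps$SS algorithms for RBM, including its steady state. They approximate the whole Brownian path uniformly, which takes at least of the order of $\eps^{-2}$ operations. This is why the rejection sampler of~\cite{BM}, which is built on such approximations, has infinite mean cost. We keep two ideas from these papers. As in~\cite{BC15}, a modulus of continuity is certified by sampling in advance the unusually large coefficients of a wavelet expansion. As in~\cite{BM}, exactness comes from a final time interval on which no reflection takes place.

Perfect samplers exist for the queueing networks that RBM approximates~\cite{BC19}. They use the times at which the whole network is empty, whereas an RBM need never visit the origin. Normal reflection in planar wedges is treated in~\cite{BK}. Approximate methods for the stationary law include the numerical scheme of~\cite{DH} and the multilevel estimator of~\cite{BCSG}, which is efficient in high dimension but biased. We know of no earlier exact sampler with finite mean cost, for either (T) or (S), that covers the class~\eqref{eq:RBM}.

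\subsubsection{Fast simulation of one-dimensional extrema}
Besides the convex minorant methods of~\cite{GMU,GMU2}, adaptive bisection locates the extremum of a scalar Brownian motion very quickly; see Calvin, Hefter and Herzwurm~\cite{CHH} and Grill, Valko and Munos~\cite{GVM}. Algorithm~\ref{alg:eval} below prunes time intervals in the same spirit. The new difficulty is that each evaluation of the function being maximised requires the solution of up to $d$ further maximisation problems of the same kind.

\subsubsection{Other tools}
The comparison properties of the Skorokhod map that we use go back to Kella and Whitt~\cite{KW}. The contraction that occurs once all faces of the orthant have been visited underlies the convergence rates in~\cite{BC20,BB}. The rounding step of our exact sampler is Wilson's layered multishift coupling~\cite{Wilson}. A binomial bound like the one in Lemma~\ref{lem:words} is familiar from the combinatorics of subwords; see~\cite{FK} and the references therein. We prove all of these facts in the form in which we need them.

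\subsection{Organisation}
Section~\ref{sec:skorokhod} contains the deterministic theory, including the statement and proof of Theorem~\ref{thm:sparse}. In Section~\ref{sec:algorithms} we construct the algorithms and state Theorems~\ref{thm:eSS} and~\ref{thm:exact}. Section~\ref{sec:applications} gives applications. Theorems~\ref{thm:eSS} and~\ref{thm:exact} are proved in Section~\ref{sec:proofs}, and Appendix~\ref{app:path} describes the construction of the Brownian path.

\section{The Skorokhod map at a single time}\label{sec:skorokhod}

\subsection{Reflection as a system of running maxima}
We first rescale the coordinates. The vector $w=R^{-1}\one=\sum_{k\geq0}Q^k\one$ satisfies $\one\leq w\leq N\one$ and $Qw=w-\one$. Let $D$ be the diagonal matrix with diagonal $w$. Then $D^{-1}Y$ is an RBM with data $(D^{-1}y,D^{-1}\mu,D^{-1}\sigma,I-D^{-1}QD)$, and the $i$-th row sum of $D^{-1}QD$ is $1-1/w_i$. The new data satisfy~\eqref{eq:size} with $N^2$ in place of $N$. This substitution does not affect our main results, so from now on we assume both~\eqref{eq:size} and
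\begin{equation}\label{eq:contraction}
\|Q\|\leq1-1/N.
\end{equation}

It is convenient to place the final time at $0$. Let $x:[-T,0]\to\R^d$ be continuous with $x(-T)\geq0$. The Skorokhod problem with input $x$ asks for $Y=x+RL\geq0$, with $L(-T)=0$ and $L$ otherwise as in~\eqref{eq:RBM}. By the one-dimensional reflection formula it is equivalent to
\begin{equation}\label{eq:fixed}
L_i(t)=\sup_{s\in[-T,t]}f_i(s)^+,\qquad f=QL-x,\qquad Y=L-f.
\end{equation}
Thus $L$ is the fixed point of a map $\Psi$ which is order preserving and, by~\eqref{eq:contraction}, a contraction in the uniform norm. In particular $(Y,L)$ depends continuously on $x$. By uniqueness, the restriction of $Y$ to $[s,0]$ solves the problem with input $Y(s)+x(\cdot)-x(s)$. The \emph{oscillation} of a function $g$ on an interval is the supremum of $|g(u)-g(v)|$ over $u,v$ in that interval.

\begin{lem}\label{lem:basic}
\nf{(a)} If the oscillation of $x$ on $[s,t]$ is at most $\omega$, then those of $L$ and $f$ are at most $N\omega$.\\
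\nf{(b)} If $\tilde L\geq0$ is continuous and nondecreasing and $x+R\tilde L\geq0$, then $L\leq\tilde L$.\\
\nf{(c)} Let $(Y',L')$ be the solution for an input $x'$ such that $x-x'$ is a constant nonnegative vector. Then $Y\geq Y'$ and $L'-L$ is nondecreasing.\\
\nf{(d)} In the setting of \nf{(c)}, the function $\Delta=R^{-1}(Y-Y')$ is nonincreasing and $0\leq Y-Y'\leq\Delta$. If every coordinate of $Y$ has a zero in $[s,t]$, then $|\Delta(t)|\leq(1-1/N)|\Delta(s)|$.
\end{lem}

\begin{proof}
(a) Since $L(s)\geq f(s)$, we have
\[
L_i(t)-L_i(s)\leq\sup_{u\in[s,t]}(f_i(u)-f_i(s))\leq\|Q\|\,|L(t)-L(s)|+\omega.
\]
Hence $|L(t)-L(s)|\leq N\omega$, and the oscillation of $f$ is at most $\|Q\|N\omega+\omega\leq N\omega$.

(b) The assumptions give $\tilde L\geq\Psi(\tilde L)$. Iterating, $\tilde L\geq\Psi^k(\tilde L)\to L$.

(c) Consider a scalar input $z$, with regulator $l$ and reflection $\upsilon=z+l$. Then
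\[
\upsilon(t)=\max\Big\{z(t),\sup_{s\leq t}(z(t)-z(s))\Big\},\qquad
l(t)-l(s)=\sup_{u\in[s,t]}(z(s)-z(u)-\upsilon(s))^+.
\]
So if $z-z'$ is nonnegative and nondecreasing, then $\upsilon\geq\upsilon'$ and $l'-l$ is nondecreasing. As $Q\geq0$, this applies inductively to each coordinate of the Picard iterates for $x$ and $x'$, started from $0$. Now pass to the limit.

(d) We have $\Delta=R^{-1}(x-x')-(L'-L)$ and $R^{-1}\geq I$ entrywise, so the first claims follow from~(c). If $Y_i(u)=0$ with $u\in[s,t]$, then $Y_i'(u)=0$, and therefore $\Delta_i(t)\leq\Delta_i(u)=(Q\Delta(u))_i\leq\|Q\|\,|\Delta(s)|$.
\end{proof}

\subsection{Picard iteration on refining grids}\label{subsec:picard}
Put $q=1-1/(2N)$ and $\delta_k=\delta_0q^k$, where $\delta_0>0$. Let $T=h_0\geq h_1\geq\cdots$ be mesh sizes with $h_{k-1}/h_k\in\N$. In the rest of this section we work under the following assumption.

\begin{assumption*}[O]
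For every $k\geq0$, the oscillation of $x$ on any subinterval of $[-T,0]$ of length $h_k$ is at most $\delta_k/(2N^2)$.
\end{assumption*}

The grids $G_k=\{-T,-T+h_k,\ldots,-h_k\}$ are nested. For $t\in[-T,0]$, let $[t]_k$ be the largest point of $G_k$ not exceeding $t$. Starting from $L^{-1}=0$, define for $k\geq0$
\begin{equation}\label{eq:picard}
f^k(t)=QL^{k-1}([t]_k)-x([t]_k),\qquad L_i^k(t)=\max_{s\in[-T,t]}f^k_i(s)^+.
\end{equation}
Define also the sets of \emph{candidate maximisers}
\[
\mC_i^k(t)=\{s\in G_k:\ s\leq t,\ f_i^k(s)\geq L_i^k(t)-8N\delta_k\}.
\]
The objects $f^k(t)$, $L^k(t)$ and $\mC^k_i(t)$ depend on $t$ only through $[t]_k$, and on $x$ only through its restriction to $[-T,t]$. Put $\eta_k=9N\delta_k$.

\begin{lem}\label{lem:picard}
For all $t\in[-T,0]$, $k\geq0$ and $i\leq d$, the following statements hold.\\
\nf{(a)} $|f^k(t)-f(t)|\leq\delta_k$ and $|L^k(t)-L(t)|\leq\delta_k$.\\
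\nf{(b)} If $s\in\mC_i^k(t)$ and $0\leq l\leq k$, then $[s]_l\in\mC_i^l(t)$.\\
\nf{(c)} If $s\in\mC_i^k(t)$, then $Y_i(s)\leq\eta_k$ and $L_i(t)-L_i(s)\leq\eta_k$.
\end{lem}

\begin{proof}
(a) The bound for $f^k$ on $[-T,0]$ implies the bound for $L^k$. We use induction on $k$. On $G_k$ the error $|f^k-f|$ is zero if $k=0$. If $k\geq1$ it is at most $\|Q\|\delta_{k-1}\leq q^2\delta_{k-1}=q\delta_k$. By (O) and Lemma~\ref{lem:basic}(a), $|f(t)-f([t]_k)|\leq\delta_k/(2N)=(1-q)\delta_k$. Add the two bounds.

(b) It suffices to take $l=k-1$. By (a),
\[
L_i^{k-1}(t)-f_i^{k-1}([s]_{k-1})\leq L_i^k(t)-f_i^k(s)+4\delta_{k-1}\leq(8Nq+4)\delta_{k-1}=8N\delta_{k-1}.
\]

(c) The two quantities are nonnegative, and their sum is $L_i(t)-f_i(s)\leq(8N+2)\delta_k\leq\eta_k$.
\end{proof}

\subsection{The dependence sets and their size}
If $L_i^k(u)>0$, then its maximisers in $G_k$ lie in $\mC_i^k(u)$. By Lemma~\ref{lem:picard}(b), we can therefore find $L_i^k(u)$ and $\mC_i^k(u)$ by evaluating $f_i^k$ only at the points $v\in G_k$ with $[v]_{k-1}\in\mC_i^{k-1}(u)$. Fix $t\in[-T,0]$ and $n\in\N$. The times needed at level $k$ in order to compute $L^n(t)$ form the \emph{dependence set} $\mD_k\subset G_k$, where
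\begin{equation}\label{eq:dependence}
\mD_n=\{[t]_n\},\qquad
\mD_{k-1}=\bigcup_{u\in\mD_k}\Big(\{[u]_{k-1}\}\cup\bigcup_{i=1}^d\mC_i^{k-1}(u)\Big),\quad1\leq k\leq n.
\end{equation}

We bound these sets in terms of a quantity that involves one face of the orthant at a time. Let $M$ be the least positive integer such that, for all $k\leq n$, $i\leq d$ and $[a,b]\subset[-T,0]$,
\begin{equation}\label{eq:M}
L_i(b)-L_i(a)\leq\eta_k\quad\Longrightarrow\quad\#\{u\in G_k\cap[a,b]:Y_i(u)\leq\eta_k\}\leq M.
\end{equation}
For Brownian input $M$ is polynomial in $n$ (see Lemma~\ref{lem:M} below), while $\#G_n$ is exponential in $n$.

\begin{thm}\label{thm:sparse}
Assume \nf{(O)} and put $\theta=1/(1+2N\log(1+dM))$. Then, for $0\leq k\leq n$,
\[
\#\mD_k\leq\min\big\{(1+nM)^d,\ 3dM\,q^{-(1-\theta)n}\big\}.
\]
\end{thm}

The first bound is a consequence of the following combinatorial fact.

\begin{lem}\label{lem:words}
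Let $\mZ_1,\ldots,\mZ_d$ be finite subsets of $\R$, and put $g_i(u)=\max\{s\in\mZ_i:s<u\}$ whenever this set is nonempty. For any $u\in\R$, at most $\binom{m+d}{d}$ points can be reached from $u$ by at most $m$ applications of the maps $g_1,\ldots,g_d$.
\end{lem}

\begin{proof}
We use induction on $m+d$. Only $u$ is reachable if $m=0$, if $d=0$, or if no $g_i(u)$ is defined. Otherwise let $v=g_j(u)$ be the smallest of the values $g_i(u)$ that are defined. The map $g_j$ sends all of $(v,u]$ to $v$. Hence the reachable points of $(v,u]$ are reached without using $g_j$, and there are at most $\binom{m+d-1}{d-1}$ of them.

We claim that every other reachable point can be reached from $v$ in at most $m-1$ steps. A path from $u$ to such a point leaves $(v,u]$ by a step from some $w\in(v,u]$ to $g_i(w)\leq v$. If $g_i(w)=v$, the claim is clear. If $g_i(w)<v$, then $g_i(w)=g_i(v)$, and $w\neq u$ by the choice of $v$. We may then delete the nonempty part of the path leading from $u$ to $w$ and start from $v$ instead. This proves the claim. The total number is thus at most $\binom{m+d-1}{d-1}+\binom{m-1+d}{d}=\binom{m+d}{d}$.
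\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $\mZ_i^k=\bigcup_{u\in[-T,0]}\mC_i^k(u)$. By Lemma~\ref{lem:picard}(c), $Y_i\leq\eta_k$ on $\mZ_i^k$. The same lemma and~\eqref{eq:M} show that
\begin{equation}\label{eq:lastM}
s\in\mC_i^k(u)\quad\Longrightarrow\quad s\in\mZ_i^k\ \text{ and }\ \#(\mZ_i^k\cap[s,u])\leq M.
\end{equation}

\emph{The first bound.} Each point of $\mD_k$ is the last term of a sequence $t_n,t_{n-1},\ldots,t_k$ in which $t_n=[t]_n$ and $t_{l-1}$ either equals $[t_l]_{l-1}$ or lies in some $\mC_i^{l-1}(t_l)$. Project this sequence to level $k$ by putting $u_l=[t_l]_k$, so that $u_n=[t]_k$ and $u_k=t_k$. By Lemma~\ref{lem:picard}(b), either $u_{l-1}=u_l$ or $u_{l-1}\in\mC_i^k(t_l)=\mC_i^k(u_l)$ for some $i$. In the second case, \eqref{eq:lastM} shows that $u_{l-1}$ is obtained from $u_l$ by at most $M$ applications of the map $g_i$ associated with $\mZ_i^k$. So every point of $\mD_k$ is reachable from $[t]_k$ in at most $nM$ steps. Lemma~\ref{lem:words} gives $\#\mD_k\leq\binom{nM+d}{d}\leq(1+nM)^d$.

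\emph{The second bound.} By~\eqref{eq:lastM}, every candidate set has at most $M$ elements. Hence
\begin{equation}\label{eq:branching}
\#\mD_k\leq(1+dM)^{n-k}.
\end{equation}
On the other hand, Lemma~\ref{lem:picard}(b) and downward induction give $\mD_k\subset\{[t]_k\}\cup\bigcup_i\mZ_i^k$. By (O) and Lemma~\ref{lem:basic}(a) we have $L_i(0)\leq\delta_0$. Thus $[-T,0]$ is covered by at most $\lceil\delta_0/\eta_k\rceil\leq2q^{-k}$ intervals, on each of which $L_i$ increases by at most $\eta_k$. By~\eqref{eq:M},
\begin{equation}\label{eq:localtime}
\#\mD_k\leq1+2dMq^{-k}\leq3dMq^{-k}.
\end{equation}
Since $\log(1/q)\geq1/(2N)$, the choice of $\theta$ gives $(1+dM)^\theta\leq q^{-(1-\theta)}$. The geometric mean of~\eqref{eq:branching} and~\eqref{eq:localtime} with weights $\theta$ and $1-\theta$ now yields
\[
\#\mD_k\leq q^{-(1-\theta)(n-k)}\cdot3dMq^{-(1-\theta)k}=3dMq^{-(1-\theta)n}.\qedhere
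\]
\end{proof}

\section{$\eps$-strong and exact simulation algorithms}\label{sec:algorithms}

We use the definition of $\eps$SS from~\cite[Sec.~3]{GMU}. It suffices to construct a random vector with the target law, together with a procedure which, for any requested $p\in\N$, returns a point within distance $2^{-p}$ of \emph{that same} vector almost surely.

Running time is measured in the usual real-number model. One unit is charged for an arithmetic operation, a comparison, an evaluation of the integer part, square root, logarithm or cosine, a memory access, or a uniform random variable. Tables are kept as binary trees indexed by the digits of the key, so the cost of a look-up is proportional to the length of the key.

\subsection{A Brownian path with a known modulus of continuity}
We construct $B$ on $(-\infty,0]$. Put $t_m=-2^{-m}$ and $J_m=[t_m,t_{m+1}]$ for $m\in\Z$. A standard normal variable has the law of the product of two independent variables: the Euclidean length of a standard normal vector in $\R^3$ (a $\chi_3$ variable) and a uniform variable on $[-1,1]$. We may therefore set
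\begin{equation}\label{eq:blocks}
B(t_{m+1})-B(t_m)=2^{-(m+1)/2}H_mU_m,\qquad m\in\Z,
\end{equation}
and fill in each $J_m$ with a Brownian bridge. Here $H_m$ is a diagonal matrix with independent $\chi_3$ entries, $U_m$ is uniform on $[-1,1]^d$, and all the matrices, vectors and bridges are independent. As before, $X(t)=\mu t+\sigma B(t)$. The next lemma is proved in Appendix~\ref{app:path}.

\begin{lem}\label{lem:path}
There are an absolute constant $C_0\geq1$ and an $\N$-valued random variable $\Lambda$ with the following properties.\\
\nf{(a)} $\P(\Lambda>z)\leq e^{2-z}$ for $z\geq0$. The sequence $(U_m)_{m\in\Z}$ is independent of the family formed by $\Lambda$, the matrices $H_m$ and the bridges.\\
\nf{(b)} Put $\kappa=C_0N^2\Lambda$. For all $s<t\leq0$ and $h=t-s$,
\begin{equation}\label{eq:modulus}
|\sigma(B(t)-B(s))|\leq\kappa\sqrt h\,\big(1+|\log h|+\log^+|s|\big)^{1/2}.
\end{equation}
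\nf{(c)} There is a random variable $\Xi_0\geq1$ with $\P(\Xi_0>z)\leq Ce^{-z}$ such that $\Lambda$ can be sampled at cost at most $C\Xi_0$. After that, increments of $B$ can be sampled exactly and consistently, in any adaptively chosen order. An increment between two points of $2^{-r}\Z\cap[-2^r,0)$, where $r\in\N$, costs at most $(N\Xi_0r)^C$.
\end{lem}

Let $T\geq1$ and let $j\geq0$ be an integer. For $h\leq T$ and $|s|\leq T$, the square of the right-hand side of~\eqref{eq:modulus} is at most $\kappa^2h(1+2\log T+\log(T/h))$, which increases in $h\in(0,T]$. Since $|\mu|\leq\kappa$ and $1+2\log T\leq2T$, the oscillation of $X$ on any subinterval of $[-T,0]$ of length $T2^{-j}$ is at most $T\omega_j$, where
\begin{equation}\label{eq:omega}
\omega_j=3\kappa(3+j)2^{-j/2},\qquad 2^{-1/2}\leq\omega_{j+1}/\omega_j\leq0.95.
\end{equation}

Next we define a process $Y^*$ on $[-1,0]$ such that $Y^*(0)$ has the target law. In case (T), let $Y^*$ solve the Skorokhod problem with input $y+X(\cdot)-X(-1)$. In case (S), let $Y^T$ solve the problem on $[-T,0]$ with input $X(\cdot)-X(-T)$, and let $Y^*$ be the limit in the following lemma, which is proved in Subsection~\ref{subsec:horizon}.

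\begin{lem}\label{lem:horizon}
In case \nf{(S)}, $Y^T$ converges uniformly on $[-1,0]$ as $T\to\infty$. The limit $Y^*$ solves the Skorokhod problem with input $Y^*(-1)+X(\cdot)-X(-1)$, and $Y^*(0)$ has the stationary law. There is an absolute constant $C_1\geq1$ such that, for all $p\in\N$ and $T\geq C_1\kappa^{20}p^2$,
\[
\sup_{t\in[-1,0]}|Y^*(t)-Y^T(t)|\leq2^{-p-1}.
\]
\end{lem}

\subsection{The $\eps$SS algorithm}
Algorithm~\ref{alg:eval} evaluates the iterates~\eqref{eq:picard} only where they are needed, and never twice at the same place. It is correct by the observation preceding~\eqref{eq:dependence}. The pairs $(k,u)$ visited during $\Eval(n,[t]_n)$ are precisely those with $u\in\mD_k$.

\begin{algorithm}[ht]
\caption{$\Eval(k,u)$: computation of $L^k(u)$ and $\mC_1^k(u),\ldots,\mC_d^k(u)$.}\label{alg:eval}
\begin{algorithmic}[1]
\Require{Level $k\geq0$ and time $u\in G_k$.}
\State{If the result for $(k,u)$ is stored, return it}
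\State{If $k=0$, compute the result from $f^0=-x(-T)$ and $L^0=0$, and return it}
\State{Call $\Eval(k-1,[u]_{k-1})$ to obtain the sets $\mC_i^{k-1}(u)$}
\For{$i=1,\ldots,d$}
\For{$s\in\mC_i^{k-1}(u)$}
\State{Call $\Eval(k-1,s)$ to obtain $L^{k-1}(s)$}
\State{Compute $f_i^k(v)=(QL^{k-1}(s))_i-x_i(v)$ for all $v\in G_k$ with $[v]_{k-1}=s$, $v\leq u$}
\EndFor
\State{Let $L_i^k(u)$ be the maximum of $0$ and the values $f_i^k(v)$ just computed}
\State{Let $\mC_i^k(u)$ consist of those of these $v$ for which $f_i^k(v)\geq L_i^k(u)-8N\delta_k$}
\EndFor
\State{Store and return the result}
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{$\Approx(t,p)$: approximation of $Y^*(t)$ with error at most $2^{-p}$.}\label{alg:approx}
\begin{algorithmic}[1]
\Require{Time $t\in[-1,0]$, precision $p\in\N$ and the variable $\Lambda$.}
\State{In case (T), put $T=1$ and $x=y+X(\cdot)-X(-1)$}
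\State{In case (S), let $T$ be the least power of $2$ with $T\geq C_1\kappa^{20}p^2$, and put $x=X(\cdot)-X(-T)$}
\State{Put $\delta_0=2N^2T\omega_0$, and let $n$ be the least integer with $3\delta_n\leq2^{-p-1}$}
\State{Put $j_k=\min\{j\geq0:\omega_j\leq q^k\omega_0\}$ and $h_k=T2^{-j_k}$ for $k\leq n$}
\State{Call $\Eval(n,[t]_n)$ with an empty table, sampling values of $x$ as they are needed}
\State{\Return $x([t]_n)+RL^n([t]_n)$}
\end{algorithmic}
\end{algorithm}

The variable $\Lambda$ is sampled once, and all calls of Algorithm~\ref{alg:approx} use the same Brownian path. Thus $\Approx(0,p)$ approximates the same vector $Y^*(0)$ for every $p$.

\subsection{The exact algorithm}
Algorithm~\ref{alg:exact} first finds a time $t_K$ after which $Y^*$ does not touch the boundary. Then $Y^*(0)=A(\zeta+U_K)$, where the matrix $A$ is known and $U_K$ is independent of $(A,\zeta)$. The vector $\zeta$ can only be approximated. However, the uniform law on the cube centred at $\zeta$ can also be sampled by rounding $\zeta$ to a randomly shifted lattice, and a finite approximation of $\zeta$ almost surely determines the result of this rounding.

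\begin{algorithm}[ht]
\caption{Exact simulation from the law (T) or (S).}\label{alg:exact}
\begin{algorithmic}[1]
\State{Sample $\Lambda$}
\State{For $m=1,2,\ldots$ compute $\Approx(t_m,\lceil m/2\rceil)$, and stop at the first index $m=K$ for which all its coordinates exceed $2\omega_m$}
\State{Obtain $H_K$ and $U_K$ from~\eqref{eq:blocks}, and put $A=2^{-(K+1)/2}\sigma H_K$}
\State{Sample an independent vector $V$, uniform on $[-1,1]^d$}
\State{For $p=1,2,\ldots$ compute $\hat\zeta=A^{-1}\Approx(0,p)-U_K$, and stop at the first index $p=K'$ for which every $\hat\zeta_i-V_i$ is at distance greater than $\|A^{-1}\|2^{-p}$ from $2\Z+1$}
\State{\Return $A\zeta'$, where $\zeta'$ is the point of $V+2\Z^d$ nearest to $\hat\zeta$}
\end{algorithmic}
\end{algorithm}

\subsection{Running times}
The following two theorems are the main results of the paper. They hold in both cases (T) and (S), and their bounds do not depend on the starting point $y$.

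\begin{thm}\label{thm:eSS}
Almost surely, $|\Approx(t,p)-Y^*(t)|\leq2^{-p}$ for all $t\in[-1,0]$ and $p\in\N$. There is a random variable $\Xi\geq1$ with $\P(\Xi>z)\leq Ce^{-z}$ such that, for all such $t$ and $p$, the running time of $\Approx(t,p)$ is at most
\begin{equation}\label{eq:cost}
\min\Big\{S^{Cd},\ S^C\,2^{\,p-p/(CN\log S)}\Big\},\qquad\text{where }S=N\Xi p.
\end{equation}
In particular, Algorithm~\ref{alg:approx} is an $\eps$SS algorithm for the target law, with running time at most $(N\Xi\log_2(1/\eps))^{Cd}$ for all $\eps\in(0,1/2]$.
\end{thm}

\begin{thm}\label{thm:exact}
Algorithm~\ref{alg:exact} terminates almost surely, and its output has exactly the target law. Its running time $\mT$ satisfies
\[
\E\mT\leq N^C\qquad\text{and}\qquad\E\exp\big(\mT^{1/(Cd)}\big)<\infty.
\]
\end{thm}

\begin{rem}
(i) We have not tried to optimise the exponent in $N^C$, and the one given by the proof is large. We make no claim about the practical speed of the algorithms with the present choice of parameters.\\
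(ii) The running time $\mT$ has moments of all orders. Its tail bound is stretched exponential, which is weaker than the exponential bounds on the number of steps in the one-dimensional problems of~\cite{GMU}.\\
(iii) The proofs use that $Q$ is nonnegative with spectral radius less than one. They do not cover RBMs with a general completely-$\mathcal S$ reflection matrix.
\end{rem}

\section{Applications}\label{sec:applications}

\subsection{Finite-dimensional distributions and inputs with jumps}
For $s>0$, the process $Y(s\,\cdot)/\sqrt s$ is an RBM with data $(y/\sqrt s,\mu\sqrt s,\sigma,R)$, whose size is at most $N\lceil\sqrt s\rceil$. Since Theorem~\ref{thm:exact} is uniform in the starting point, it can be iterated by the Markov property.

\begin{cor}\label{cor:fdd}
Let $0<s_1<\cdots<s_m=s$.\\
\nf{(a)} The vector $(Y(s_1),\ldots,Y(s_m))$ can be sampled exactly in expected time at most $m(N(1+s))^C$. This holds for any fixed starting point and, in case \nf{(S)}, for the stationary process.\\
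\nf{(b)} Add to $X$ an independent compound Poisson process of rate $\lambda$, whose jumps lie in $[0,\infty)^d$ and can be sampled at cost $N^C$. For any fixed starting point, the values of the reflected process at $s_1,\ldots,s_m$ can be sampled exactly in expected time at most $(m+\lambda s)(N(1+s))^C$.
\end{cor}

\begin{proof}
For (a), sample $Y(0)$ if necessary and apply Theorem~\ref{thm:exact} on each of the $m$ intervals in turn. For (b), first sample the jump times and add them to the partition. A jump in $[0,\infty)^d$ causes no reflection and is simply added to the current state.
\end{proof}

In particular, the expectation of any square-integrable function of these vectors can be estimated without bias at the usual Monte Carlo rate. No continuity of the function is needed.

\subsection{Competing Brownian particles}
Consider $d+1$ Brownian particles on the line, where the particle of rank $k$ has drift $b_k$ and volatility $v_k>0$. The gaps between consecutive particles form an RBM~\cite{IPBKF}. Here $Q_{ij}=1/2$ if $|i-j|=1$ and $Q_{ij}=0$ otherwise, $\mu_k=b_{k+1}-b_k$, and $\sigma\sigma^\top$ is the covariance matrix of the successive differences of independent variables with variances $v_k^2$. The classical product formula for the stationary law requires $v_k^2$ to be an affine function of $k$.

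In this example $(R^{-1}\one)_k=k(d+1-k)$, and the least eigenvalue of $\sigma\sigma^\top$ is at least $\min_kv_k^2/(Cd^2)$. Suppose that the numbers $|b_k|$, $v_k$ and $1/v_k$ are bounded by a polynomial in $d$. Then Theorem~\ref{thm:exact} samples the gaps at a fixed time exactly, in expected time polynomial in $d$. The same is true of their stationary law, provided that the coordinates of $-R^{-1}\mu$ are bounded below by an inverse polynomial.

\section{Proofs and technical results}\label{sec:proofs}

\subsection{Forgetting the distant past}\label{subsec:horizon}

\begin{proof}[Proof of Lemma~\ref{lem:horizon}]
Let $T'\geq T\geq2$ and $\ell=(1+\log T)^{1/2}$, and recall that $N^2\leq\kappa$. By~\eqref{eq:modulus} and Young's inequality, for all $t\in[-T,0]$ and $h>0$,
\begin{equation}\label{eq:linear}
|\sigma(B(t)-B(t-h))|\leq C\kappa\ell(1+h)^{3/4}\leq a+\frac{h}{2N^2},\qquad\text{where }a=C\kappa^7\ell^4.
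\end{equation}

We first bound $W=R^{-1}Y^{T'}\geq0$. Let $x=X(\cdot)-X(-T')$ and let $L$ be the corresponding regulator. The vector $b=\mu+N^{-2}\one$ satisfies $R^{-1}b\leq0$ by~\eqref{eq:size}. Reflect each coordinate of $x(t)-b(t+T')$ separately at zero, and denote the reflected path and its regulator by $Y^+$ and $L^+$. Then
\[
Y_i^+(t)=\sup_{0\leq h\leq t+T'}\big\{(\sigma(B(t)-B(t-h)))_i-h/N^2\big\}\leq a,\qquad t\in[-T,0].
\]
The function $\tilde L(t)=R^{-1}(L^+(t)-b(t+T'))$ is nonnegative and nondecreasing, and $x+R\tilde L=Y^+\geq0$. Lemma~\ref{lem:basic}(b) gives $L\leq\tilde L$, that is, $W\leq R^{-1}Y^+$. Hence $0\leq W\leq Na\one$ on $[-T,0]$.

Since $L=W-R^{-1}x$, it follows from~\eqref{eq:size} and~\eqref{eq:linear} that, over any subinterval of $[-T,0]$ of length $h$, each $L_i$ increases by at least
\[
-Na+\frac hN-N\Big(a+\frac h{2N^2}\Big)=\frac h{2N}-2Na.
\]
So every coordinate of $Y^{T'}$ has a zero in every such interval of length $5N^2a$. Apply Lemma~\ref{lem:basic}(d) to $Y^{T'}$ and $Y^T$ on $[-T,0]$, where $\Delta(-T)=W(-T)$. For $t\in[-1,0]$ we obtain
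\[
|Y^{T'}(t)-Y^T(t)|\leq Na\exp\Big(1-\frac{T-1}{5N^3a}\Big)\leq C\kappa^{17}ve^{-v/C},\qquad\text{where }v=\sqrt T/\kappa^9.
\]
Here we used $\ell^4\leq C\sqrt T$. If $T\geq C_1\kappa^{20}p^2$, then $v\geq\sqrt{C_1}\,\kappa p$, and the last bound is at most $2^{-p-1}$ for a sufficiently large absolute constant $C_1$. This proves the convergence and the error bound.

The limit solves the stated Skorokhod problem because solutions depend continuously on the input. Finally, $Y^T(0)$ has the law at time $T$ of the RBM started from the origin. The RBM is a Feller process, so the limit of these laws is stationary.
\end{proof}

\subsection{Two estimates near the boundary}
Let $\sigma_i$ be the Euclidean norm of the $i$-th row of $\sigma$. From $\sigma\sigma^{-1}=I$ we get $1\leq\sigma_i\sqrt dN$, so $\sigma_i^2\geq N^{-3}$.

The parameters $T$, $\delta_0$, $n$ and $h_k$ in Algorithm~\ref{alg:approx} are deterministic functions of $(\Lambda,p)$. We record their sizes. By~\eqref{eq:omega} and $q\geq3/4>0.95^6$, we have $j_0=0$, $0\leq j_k-j_{k-1}\leq6$ and $q^k\omega_0\leq\sqrt2\,\omega_{j_k}$. Thus $\eta_k\leq CN^3\kappa T(1+k)\sqrt{h_k}$. The minimality of $n$ gives $q^{-n}\leq8\delta_02^p$, and so $n\leq2N\log(8\delta_02^p)$. Altogether, for $k\leq n$,
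\begin{equation}\label{eq:parameters}
\max\{T,\ \delta_0,\ n,\ \eta_k^2/h_k\}\leq(N\Lambda p)^C,\qquad q^{-n}\leq(N\Lambda p)^C2^p,\qquad\#G_k\leq2^{6n}.
\end{equation}

For $\lambda,p\in\N$, let $M(\lambda,p)$ be the number $M$ from~\eqref{eq:M} for the input and parameters that Algorithm~\ref{alg:approx} would use if $\Lambda$ were equal to $\lambda$. This is defined whatever the actual value of $\Lambda$. We can therefore estimate it without conditioning the Brownian motion.

\begin{lem}\label{lem:M}
There is a random variable $\Xi\geq\max\{\Lambda,\Xi_0\}$ with $\P(\Xi>z)\leq Ce^{-z}$ such that $M(\Lambda,p)\leq(N\Xi p)^C$ for all $p\in\N$.
\end{lem}

\begin{proof}
Fix $\lambda$ and $p$, so that the parameters are deterministic and satisfy~\eqref{eq:parameters} with $\lambda$ in place of $\Lambda$. Let $(Y,L)$ be the corresponding solution on $[-T,0]$. It is adapted to the filtration generated by the increments of $X$ after time $-T$. Extend $X$ beyond time $0$ with independent increments. Fix $k\leq n$ and $i\leq d$, and write $\eta=\eta_k$ and $h=h_k$. Call $u\in G_k$ \emph{low} if $Y_i(u)\leq\eta$.

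If $\eta|\mu_i|>\sigma_i^2$, then $\eta\geq N^{-4}$. In this case $\#G_k=T/h\leq TN^8\eta^2/h\leq(N\lambda p)^C$, which bounds the count in~\eqref{eq:M}.

Suppose that $\eta|\mu_i|\leq\sigma_i^2$. Put $\tau=\eta^2/\sigma_i^2$ and fix $s\in G_k$. Let $\rho_1$ be the first low point not smaller than $s$, and let $\rho_{j+1}$ be the first low point not smaller than $\rho_j+\tau$, with the value $\infty$ if there is none. These are stopping times. If $\rho_j<\infty$, say that trial $j$ \emph{succeeds} when
\[
X_i(\rho_j+\tau)-X_i(\rho_j)<-2\eta.
\]
Given the past at $\rho_j$, this has probability $\Phi(-2-\mu_i\eta/\sigma_i^2)\geq\Phi(-3)$, where $\Phi$ is the standard normal distribution function. Recall that $Y_i=x_i+L_i-(QL)_i\geq0$ and that $QL$ is nondecreasing. Hence, if trial $j$ succeeds and $\rho_j+\tau\leq0$, then $L_i(\rho_j+\tau)-L_i(\rho_j)>\eta$.

Let $r\in\N$. Suppose that some interval $[s,t]$ with $L_i(t)-L_i(s)\leq\eta$ contains more than $r(1+\tau/h)$ low points. Each window $[\rho_j,\rho_j+\tau)$ contains at most $1+\tau/h$ grid points. So $\rho_{r+1}\leq t$, and the first $r$ trials all fail. This has probability at most $(1-\Phi(-3))^r$.

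There are at most $d(n+1)2^{6n}$ triples $(k,i,s)$, and $\tau/h\leq(N\lambda p)^C$. A union bound with $r=\lceil C(N+n+v)\rceil$ gives
\[
\P\big(M(\lambda,p)>(N\lambda p)^C(1+v)\big)\leq e^{-v},\qquad v\geq0.
\]
Take $v=z+\lambda+p$ and sum over $\lambda,p\in\N$. With probability at least $1-e^{-z}$, we have $M(\lambda,p)\leq(N\lambda p)^C(1+z+\lambda+p)$ for all $\lambda$ and $p$. Let $\Xi_1$ be the least $z\geq0$ for which this holds, and put $\Xi=\max\{\Lambda,\Xi_0,\Xi_1\}$.
\end{proof}

In the next lemma it is important that the bound is linear in $z$. A smaller power would not suffice for the polynomial bound in Theorem~\ref{thm:exact}.

\begin{lem}\label{lem:small}
For all $i\leq d$, $t\in[-1/2,0]$ and $z>0$, we have $\P(Y^*_i(t)\leq z)\leq N^Cz$.
\end{lem}

\begin{proof}
Let $(Y,L)$ be as in~\eqref{eq:RBM} with $y=0$, and put $\phi(u)=\exp(-Y_i(u)/z)$. Applying Lemma~\ref{lem:basic}(c) from time $t-u$ shows that $Y^*_i(t)$ stochastically dominates $Y_i(u)$ for every $u\in[0,1/2]$. Hence
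\[
\P(Y_i^*(t)\leq z)\leq2\int_0^{1/2}\P(Y_i(u)\leq z)\,du\leq2e\,\E\int_0^{1/2}\phi(u)\,du.
\]
By It\^o's formula,
\[
0\geq\E\phi(1/2)-1=\frac{\sigma_i^2}{2z^2}\,\E\int_0^{1/2}\phi\,du-\frac1z\,\E\int_0^{1/2}\phi\,\big(\mu_i\,du+dL_i-d(QL)_i\big).
\]
As $0\leq\phi\leq1$ and $QL$ is nondecreasing, $\E\int_0^{1/2}\phi\,du\leq2z\sigma_i^{-2}(|\mu_i|+\E L_i(1/2))$. By Lemma~\ref{lem:basic}(a), $\E L_i(1/2)$ is at most $N$ times the mean oscillation of $X$ on $[0,1/2]$, and hence at most $N^C$.
\end{proof}

\subsection{Correctness and computational complexity}

\begin{proof}[Proof of Theorem~\ref{thm:eSS}]
The oscillation of $x$ on an interval of length $h_k$ is at most $T\omega_{j_k}\leq Tq^k\omega_0=\delta_k/(2N^2)$. Thus (O) holds. By Lemma~\ref{lem:picard}(a) and $\|R\|\leq2$, the output is within $3\delta_n\leq2^{-p-1}$ of $x(t)+RL(t)$. In case (T), this vector is $Y^*(t)$. In case (S) it is $Y^T(t)$, which is within $2^{-p-1}$ of $Y^*(t)$ by Lemma~\ref{lem:horizon}.

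Let $\Xi$ be as in Lemma~\ref{lem:M}, and put $S=N\Xi p$ and $M=M(\Lambda,p)\leq S^C$. The loops in Algorithm~\ref{alg:eval} are executed once for each pair $(k,u)$ with $k\geq1$ and $u\in\mD_k$. By~\eqref{eq:lastM} and $h_{k-1}/h_k\leq64$, each execution makes at most $1+dM$ calls and evaluates $x$ at no more than $64dM$ points. By~\eqref{eq:parameters} and Lemma~\ref{lem:path}(c), each look-up and each evaluation costs at most $S^C$. The running time is therefore at most $S^C\max_{k\leq n}\#\mD_k$.

Now apply Theorem~\ref{thm:sparse}. We have $(1+nM)^d\leq S^{Cd}$ and $\theta\geq1/(CN\log S)$. Moreover, $q^{-(1-\theta)n}\leq S^C2^{(1-\theta)p}$ by~\eqref{eq:parameters}. This proves~\eqref{eq:cost}. For the last claim take $t=0$ and $p=\lceil\log_2(1/\eps)\rceil$.
\end{proof}

Let $p^*=\max\{\lceil K/2\rceil,K'\}$ be the largest precision requested by Algorithm~\ref{alg:exact}, with $p^*=\infty$ if the algorithm does not stop.

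\begin{prop}\label{prop:precision}
For all $p\in\N$, we have $\P(p^*\geq p)\leq(Np)^C2^{-p}$.
\end{prop}

\begin{proof}
It suffices to bound $\P(p^*>p)$. Let $\bar\omega_m$ be the value of $\omega_m$ for $\Lambda=p+2$. Let $F_1$ be the whole probability space, and put
\[
F_m=\Big\{\min_iY_i^*(t_{m-1})\leq3\bar\omega_{m-1}\Big\},\qquad m\geq2.
\]
The approximation in line~2 at index $m$ has error at most $2^{-m/2}\leq\omega_m$. So if the test at index $m-1$ fails and $\Lambda\leq p+2$, then $F_m$ occurs. Together with Lemma~\ref{lem:small}, this gives
\begin{equation}\label{eq:Fm}
\{K\geq m,\ \Lambda\leq p+2\}\subset F_m,\qquad\P(F_m)\leq N^Cpm\,2^{-m/2}.
\end{equation}

On $\{K<\infty\}$ put $\zeta=A^{-1}Y^*(0)-U_K$. At index $p$ in line~5 we have $|\hat\zeta-\zeta|\leq\|A^{-1}\|2^{-p}$. If the test fails, then some $\zeta_i-V_i$ is within $2\|A^{-1}\|2^{-p}$ of $2\Z+1$. Given all variables except $V$, this has probability at most
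\[
2d\|A^{-1}\|2^{-p}\leq2N^2\,2^{(K+1)/2}\|H_K^{-1}\|2^{-p}.
\]
The event $F_m$ depends only on the increments of $X$ before $t_{m-1}$, so it is independent of $H_m$. Also $\E\|H_m^{-1}\|\leq d$, because the reciprocal of a $\chi_3$ variable has mean $\sqrt{2/\pi}$. By~\eqref{eq:Fm} and Lemma~\ref{lem:path}(a),
\[
\P(p^*>p)\leq\P(\Lambda>p+2)+\P(F_{2p+1})+\sum_{m=1}^{2p}\P(F_m)\,2N^3\,2^{(m+1)/2}2^{-p}\leq(Np)^C2^{-p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The algorithm terminates almost surely by Proposition~\ref{prop:precision}.

\emph{The law of the output.} Let $\mG_m$ be the $\sigma$-field generated by $\Lambda$, all the matrices $H_l$, all the bridges and the vectors $U_l$ with $l\neq m$. By Lemma~\ref{lem:path}(a), $U_m$ is independent of $\mG_m$. For $l\leq m$, the output of $\Approx(t_l,\cdot)$ is a function of $\Lambda$ and of the increments of $X$ before $t_m$. Hence $\{K=m\}\in\mG_m$.

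On $\{K=m\}$, every coordinate of $Y^*(t_m)$ exceeds $\omega_m$, while the oscillation of $X$ on $[t_m,0]$ is at most $\omega_m$. By uniqueness for the Skorokhod problem, there is no reflection on $[t_m,0]$. So, by~\eqref{eq:blocks},
\[
Y^*(0)=\big[Y^*(t_m)+2^{-m}\mu+\sigma(B(0)-B(t_{m+1}))\big]+AU_m\qquad\text{on }\{K=m\}.
\]
The term in square brackets is $\mG_m$-measurable. Thus, on $\{K=m\}$, the matrix $A$ and the vector $\zeta=A^{-1}Y^*(0)-U_K$ coincide with $\mG_m$-measurable variables. Summing over $m$ shows that $U_K$ is uniform on $[-1,1]^d$ and independent of $(A,\zeta)$.

The stopping rule in line~5 ensures that no odd integer lies between $\hat\zeta_i-V_i$ and $\zeta_i-V_i$, endpoints included. Hence $\zeta'$ is the unique point of $V+2\Z^d$ in the cube $\zeta+(-1,1)^d$. Since $V$ is uniform modulo $2\Z^d$ and independent of $(A,\zeta)$, the vector $\zeta'-\zeta$ is also uniform on $[-1,1]^d$ and independent of $(A,\zeta)$. Therefore
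\[
A\zeta'=A\big(\zeta+(\zeta'-\zeta)\big)\overset{d}{=}A(\zeta+U_K)=Y^*(0).
\]

\emph{The mean running time.} Let $\Gamma(p,\Xi)$ denote the bound~\eqref{eq:cost}, which is nondecreasing in $\Xi$. The algorithm calls $\Approx$ at most three times with each precision $p\leq p^*$. Its other operations are absorbed by increasing $C$ in~\eqref{eq:cost}. Hence $\mT\leq3\sum_{p\leq p^*}\Gamma(p,\Xi)$, and
\[
\E\mT\leq3\sum_{p=1}^\infty\Gamma(p,2p)\,\P(p^*\geq p)+3\sum_{p=1}^\infty\E\big[\Gamma(p,\Xi);\ \Xi>2p\big].
\]
We have $\Gamma(p,\Xi)\leq(N\Xi p)^C2^p$ and $\P(\Xi>z)\leq Ce^{-z}$. So the second sum is at most $\sum_p(Np)^C2^pe^{-2p}\leq N^C$. For the first sum, use Proposition~\ref{prop:precision}, the second bound in~\eqref{eq:cost} and the inequality $\log(Np)\leq\sqrt{Np}$. It is at most
\[
\sum_{p=1}^\infty(Np)^C\exp\Big(-\frac{p}{CN\log(Np)}\Big)
\leq\sum_{p=1}^\infty(Np)^C\exp\Big(-\frac1C\sqrt{p/N^3}\Big)\leq N^C.
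\]

\emph{The tail.} The first bound in~\eqref{eq:cost} gives $\mT\leq(N\Xi p^*)^{C_2d}$ for an absolute constant $C_2$. Hence $\mT^{1/(4C_2d)}\leq N^{1/4}(\Xi+p^*)^{1/2}$. Both $\Xi$ and $p^*$ have exponential tails, so the exponential of the right-hand side is integrable.
\end{proof}

\appendix

\section{Construction of the Brownian path}\label{app:path}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
We build the bridges by L\'evy's midpoint construction. To each dyadic subinterval of $J_m$, of length $2^{-l}$ say, attach an independent standard normal vector. The value of $B$ at the midpoint of the interval is the average of its values at the endpoints plus $2^{-l/2-1}$ times this vector. Each entry of $H_m$ is formed from three further standard normal variables.

Label all these scalar normal variables injectively by positive integers $\nu$. To do so, encode in binary the coordinate, the integer $m$ and, for a midpoint variable, the integer $l$ and the position of the interval in $J_m$. The label then has at most $C(\log N+|m|+|l|)$ digits, where $l=m+1$ for the variables forming $H_m$. Write the variable with label $\nu$ as $\sqrt{2E_\nu}\cos(2\pi\Theta_\nu)$, where the $E_\nu$ are standard exponential, the $\Theta_\nu$ are uniform on $[0,1]$, and all are independent of each other and of $(U_m)$. Define
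\[
\mE=\{\nu\in\N:E_\nu>2\log(\nu+1)\},\qquad
\Lambda=1+\Big\lceil\sup_{\nu\in\N}\big(E_\nu-2\log(\nu+1)\big)^+\Big\rceil.
\]

(a) For $z\geq2$ we have $\P(\Lambda>z)\leq\sum_\nu(\nu+1)^{-2}e^{2-z}\leq e^{2-z}$, and for $z<2$ the bound is trivial. The independence is clear from the construction.

(b) The variable with label $\nu$ has absolute value at most $(2\Lambda+4\log(\nu+1))^{1/2}$. Let $I\subset[s,0)$ be a closed dyadic interval of length $2^{-r}$. It lies in some $J_m$ with $m<r$, and $|m|\leq1+|r|+\log_2^+|s|$. The increment of $B$ over $I$ equals
\[
2^{-r}\Big(2^{(m+1)/2}H_mU_m+\sum_{l=m+1}^{r-1}\pm2^{l/2}\xi_l\Big),
\]
where $\xi_l$ is the vector attached to the dyadic interval of length $2^{-l}$ containing $I$. Its norm is therefore at most $CN\Lambda2^{-r/2}(1+|r|+\log^+|s|)^{1/2}$. Up to its endpoints, $[s,t]$ is a union of such intervals with disjoint interiors and lengths at most $h$, with at most three intervals of each length. Summing over them and using $\|\sigma\|\leq N$ gives~\eqref{eq:modulus}.

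(c) For integers $0\leq a<b$, a telescoping product gives
\[
\P(\mE\cap(a,b]=\emptyset)=\prod_{\nu=a+1}^b\Big(1-\frac1{(\nu+1)^2}\Big)=\frac{(a+1)(b+2)}{(a+2)(b+1)}.
\]
So the first element of $\mE$ after $a$, or the fact that there is none, can be sampled by inversion at bounded cost. For $\nu\in\mE$, the excess $E_\nu-2\log(\nu+1)$ is standard exponential. In this way we sample $\mE$, $(E_\nu)_{\nu\in\mE}$ and $\Lambda$ at cost $C\Xi_0$, where $\Xi_0=1+\#\mE$. The variable $\#\mE$ is a sum of independent Bernoulli variables with total mean less than one, so $\E e^{\Xi_0}\leq C$.

Given this information, the remaining $E_\nu$ are independent standard exponential variables conditioned not to exceed $2\log(\nu+1)$. Each is sampled by inversion when it is first needed, and then stored. The variables $\Theta_\nu$ and $U_m$ are likewise sampled on first use. An increment between two points of $2^{-r}\Z\cap[-2^r,0)$ involves at most $Cr$ of the intervals $J_m$ and at most $Cr$ midpoints. For each scalar variable involved, computing its label, searching $\mE$ and consulting the table cost at most $(N\Xi_0r)^C$.
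\end{proof}

\end{document}
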